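# Sharp decay rates for the wave equation with rough Kelvin–Voigt damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burq and Sun asked how fast waves decay under a Kelvin–Voigt damping of class $C^\alpha$, $0<\alpha<2$. We answer this in every dimension, in their geometry and more generally under a multiplier condition. The sharp rate is $t^{-1/\sigma(\alpha)}$, where $\sigma(\alpha)=\max\{\frac32(1-\alpha),\frac{2-\alpha}{2+\alpha}\}$. In particular, the sharp rate for bounded measurable damping is $t^{-2/3}$, and $C^{1,1}$ is the exact Hölder threshold for exponential decay. Under the geometric control condition alone, we show that Burq's rate $t^{-1/2}$ is never optimal, and we find the sharp rate for dampings that vanish like a power of the distance to a smooth interface.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be bounded, connected and smooth, with outward normal $\nu$. Let $0\le a\in L^\infty(\Omega)$, $a\not\equiv0$. The equation
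$$\partial_t^2u-\Delta u-\operatorname{div}(a\nabla\partial_tu)=0,\qquad u|_{\partial\Omega}=0,$$
defines a contraction semigroup on $H^1_0\times L^2$ with generator $\mathcal A(u,v)=(v,\operatorname{div}(\nabla u+a\nabla v))$. The imaginary axis lies in the resolvent set [B, §2]. Put
$$N(\lambda)=\|(i\lambda-\mathcal A)^{-1}\|,\qquad D(t)=\|e^{t\mathcal A}\mathcal A^{-1}\|.$$
For $\sigma>0$, $N(\lambda)=O(\lambda^\sigma)$ as $\lambda\to+\infty$ if and only if $D(t)=O(t^{-1/\sigma})$ [BT]. By the Gearhart–Prüss theorem, $N$ is bounded if and only if the semigroup decays exponentially.

We use two geometric conditions. In both, $\omega\subset\overline\Omega$ is a relatively open set on which $a\ge c>0$.

* **(GCC)** Every maximal generalized bicharacteristic meets $\omega$.
* **(MC)** There is $X\in C^\infty(\overline\Omega;\mathbb R^d)$ with $X\cdot\nu\le0$ on $\partial\Omega$ and $\nabla X+\nabla X^T$ positive definite on $\overline\Omega\setminus\omega$.

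Both hold if $\omega$ is a neighbourhood of $\partial\Omega$, as in [BS1]. Taking $X=\chi(x)(x-x_0)$ shows that (MC) holds whenever $\omega$ contains the closure of $\{x\in\partial\Omega:(x-x_0)\cdot\nu>0\}$. If $d=1$, it holds for every nonempty $\omega$.

### Previous results

* Under (GCC), decay is exponential if $a\in C^1$ and $|\nabla a|\le C\sqrt a$ (Burq–Sun [BS2], after [LR, T, BC]).
* Under (GCC), $D(t)=O(t^{-1/2})$ for every bounded $a$ (Burq [B]). Burq expected this not to be optimal. To my knowledge it was the best bound for general bounded or Hölder dampings, even those effective near all of $\partial\Omega$.
* If $a$ is piecewise smooth, is positive near $\partial\Omega$, and jumps to zero across a smooth interior interface, then $D(t)=O(t^{-1})$. This is sharp for $d\ge2$ (Burq–Sun [BS1]).
* For $d=1$ and $a=x_+^\alpha$, decay is exponential if $\alpha\ge1$ [LZ], and $D(t)=O(t^{-(2-\alpha)/(1-\alpha)})$ if $\alpha<1$ [HLZ]. Degenerate dampings on cuboids, without (GCC), are treated in [HLY].

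The paper [BS1] asks what happens for $C^\alpha$ dampings, $0<\alpha<2$. It also leaves open the case of interfaces that meet $\partial\Omega$.

### New results

For $0\le\alpha\le2$, let $\mathcal C_\alpha$ be the class of bounded measurable $a\ge0$ such that, for some $C_0$,
$$a(x)\le C_0\big(a(x')+|x-x'|^\alpha\big)\qquad(x,x'\in\Omega).\tag{1}$$
The class $\mathcal C_0$ contains every bounded damping. Write $C^\alpha$ for $C^0$, $C^{0,\alpha}$ or $C^{1,\alpha-1}$, according as $\alpha=0$, $0<\alpha\le1$ or $1<\alpha\le2$. Every nonnegative $a\in C^\alpha(\mathbb R^d)$ belongs to $\mathcal C_\alpha$, because $a(x)+a(2x'-x)-2a(x')\le C|x-x'|^\alpha$. Define
$$\sigma(\alpha)=\begin{cases}\frac32(1-\alpha),&0\le\alpha\le\frac23,\\[3pt] \frac{2-\alpha}{2+\alpha},&\frac23\le\alpha<2.\end{cases}$$

**Theorem 1.** *Assume (MC) and $a\in\mathcal C_\alpha$, $0\le\alpha<2$. Then $N(\lambda)=O(\lambda^{\sigma(\alpha)})$ and $D(t)=O(t^{-1/\sigma(\alpha)})$.*

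**Theorem 2.** *Let $0\le\alpha<2$, $x_0\in\Omega$, and $0<\gamma(t)\to0$. There is $a\in C^\alpha(\mathbb R^d)$, smooth and strictly positive on $\mathbb R^d\setminus\{x_0\}$, such that*
$$\limsup_{t\to\infty}\frac{t^{1/\sigma(\alpha)}D(t)}{\gamma(t)}=\infty.$$

Thus Theorem 1 is sharp in every domain and dimension. The sharp rate is $t^{-2/3}$ for bounded dampings and $t^{-3}$ for Lipschitz dampings. The model $x_+^\alpha$ suggests that Lipschitz regularity should give exponential decay. In fact, for every $\beta<1$, exponential decay fails for some $C^{1,\beta}$ damping with a single zero.

**Theorem 3.** *Assume (GCC) and $a\in\mathcal C_\alpha$. If $\alpha<2$, then $N(\lambda)=O(\lambda^\sigma)$ for some $\sigma<2-\alpha$. If $\alpha=2$, then $N$ is bounded.*

The case $\alpha=0$ confirms Burq's expectation in every smooth domain. The case $\alpha=2$ is essentially [BS2].

**Theorem 4.** *Let $d\ge2$ and $\alpha\ge0$, and assume (GCC). Let $Z\subset\mathbb R^d$ be closed and nonempty. Suppose that $a=0$ on $Z\cap\Omega$ and $a\asymp\operatorname{dist}(\cdot,Z)^\alpha$ on $\Omega\setminus Z$.*

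1. *If $Z$ is the closure of an open set with $C^2$ boundary $\Sigma\subset\Omega$, then $N(\lambda)=O(\lambda^{(1-\alpha)_+})$. So $D(t)=O(t^{-1/(1-\alpha)})$ for $\alpha<1$, and decay is exponential for $\alpha\ge1$.*
2. *Suppose only that, for some $c>0$, the set $B(x,r)\cap\Omega\setminus Z$ contains a ball of radius $cr$ whenever $x\in\Omega\setminus Z$ and $r<c$. Then $N(\lambda)=O(\lambda^\sigma)$ for every $\sigma>(1-\alpha)_+$.*
3. *If $Z\subset\Omega$ is a ball and $\alpha<1$, then $\limsup\lambda^{\alpha-1}N(\lambda)>0$.*

Part 2 covers Lipschitz damping regions, including those whose interface meets $\partial\Omega$. Two questions remain open here: the endpoint in part 2, and the exact exponent for $\mathcal C_\alpha$ when (GCC) holds but (MC) fails.

For the upper bounds, we apply multipliers to the solution smoothed at a fraction $\ell$ of the wavelength. The damping is never differentiated, and a sublevel-set inequality (Lemma 6) controls the error. For the lower bound, thin damping layers placed beside the critical points of a standing wave form a mirror that dissipates very little.

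## 2. Reduction to unit frequency

Put $h=1/\lambda\le1$ and
$$\Omega_h=h^{-1}\Omega,\qquad w(y)=h^{-1}a(hy),\qquad P_0=-\Delta-1,\qquad P=P_0-i\operatorname{div}(w\nabla).$$
Unless otherwise stated, function spaces are on $\Omega_h$ and $\|\cdot\|$ is the $L^2$ norm or $L^2$ operator norm. The domains $\Omega_h$ are uniformly smooth. Hence the constants in the elliptic regularity, trace, extension and Sobolev theorems are independent of $h$.

**Lemma 1.** *The map $P:H^1_0\to H^{-1}$ is invertible, and $h\|P^{-1}\|\le N(1/h)\lesssim h(1+\|P^{-1}\|)$.*

*Proof.* After dilation, $(i\lambda-\mathcal A)(u,v)=(f_1,f_2)$ becomes
$$u=-ih(v+f_1),\qquad Pv=h(if_2+\operatorname{div}_y\nabla_xf_1).$$
By Lax–Milgram, $R=(P+2)^{-1}:H^{-1}\to H^1_0$ has norm at most $1$. So $P$ is Fredholm of index zero, and it is injective because $i\lambda-\mathcal A$ is. Taking $f_1=0$ gives the lower bound. The identity $P^{-1}=R+2R^2+4RP^{-1}R$ gives $\|P^{-1}\|_{H^{-1}\to H^1}\lesssim1+\|P^{-1}\|$, and hence the upper bound. ∎

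The next lemma gives lower bounds using a flux $G$ that need not equal $iw\nabla u$. See [KW] for related comparison principles.

**Lemma 2.** *Let $u\in H^1_0$, $\|u\|=1$, and $P_0u=f+\operatorname{div}G$, where $f,G\in L^2$ and $G=0$ a.e. on $\{w=0\}$. Then*
$$N(1/h)\ge\frac h{9\mathcal E},\qquad\text{where}\quad\mathcal E=\|f\|+\int w|\nabla u|^2+\int\frac{|G|^2}w.$$

*Proof.* Let $M=\|P^{-1}\|$ and $\psi=(P^*)^{-1}u$. Then $\|\psi\|\le M$, and the imaginary part of $\langle P^*\psi,\psi\rangle$ gives $\int w|\nabla\psi|^2\le M$. Therefore
$$1=\langle Pu,\psi\rangle=\langle f,\psi\rangle+\langle iw\nabla u-G,\nabla\psi\rangle\le M\mathcal E+2(M\mathcal E)^{1/2}.$$
So $M\mathcal E\ge1/9$. ∎

A *quasimode* is a sequence $u=u_h\in H^1_0$, $h\to0$, with $\|u\|=1$, $Pu=f$ and $\varepsilon:=\|f\|=o(h)$. By Lemma 1, to prove $N(\lambda)=O(\lambda^\sigma)$ for $\sigma\ge0$ it suffices to exclude quasimodes with $\varepsilon=o(h^{1+\sigma})$.

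For a quasimode put $G=iw\nabla u$ and $\eta=(\varepsilon/h)^{1/2}\to0$. Then $P_0u=f+\operatorname{div}G$. The real and imaginary parts of $\langle Pu,u\rangle$ give
$$\int w|\nabla u|^2\le\varepsilon,\qquad\|\nabla u\|\to1,\qquad\|\nabla u\|_{L^2(\omega/h)}\to0,\qquad\varepsilon+\|G\|\lesssim\eta.\tag{2}$$

## 3. Smoothing below the wavelength

Let $\Lambda$ be the square root of the Dirichlet operator $-\Delta$ on $\Omega_h$. Fix an even $0\le\theta\in C_c^\infty(-1,1)$ of integral one, and let $\phi(t)=\int\theta(\tau)\cos(\tau t)\,d\tau$. For $0<s\le1$ we have $\phi(s)\ge\cos1$. Define
$$k_s(t)=\frac{\phi(st)}{\phi(s)},\qquad m_s(t)=\frac{1-k_s(t)}{t^2-1},\qquad K_s=k_s(\Lambda),\qquad T_s=m_s(\Lambda).$$
Thus $I=K_s+T_sP_0$. We also use the local averages
$$\mathcal M_r\psi(y)=\Big(r^{-d}\int_{B(y,r)\cap\Omega_h}|\psi|^2\Big)^{1/2}.$$

**Lemma 3.** *The operators $K_s$ and $T_s$ enlarge supports by at most $s$. Uniformly in $s$ and $h$,*
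$$\|T_s\psi\|_{H^2}\lesssim\|\psi\|,\qquad\|T_s\psi\|_{H^1}\lesssim\|\psi\|_{H^{-1}},\qquad\|(T_1-T_s)\psi\|_{H^{k+1}}\lesssim_ks^{-k}\|\psi\|_{H^{-1}},\tag{3}$$
$$|\nabla^jK_s\psi|\lesssim_js^{-j}\mathcal M_{2s}\psi,\tag{4}$$
$$|\nabla^jK_s\psi|\lesssim_js^{1-j}\mathcal M_{3s}\nabla\psi\qquad(j\ge1,\ \psi\in H^1_0).\tag{5}$$

*Proof.* We have
$$m_s(t)=\phi(s)^{-1}\int\theta(\tau)\int_0^{s\tau}\sin(s\tau-b)\cos(bt)\,db\,d\tau.$$
So both operators are superpositions of $\cos(b\Lambda)$ with $|b|\le s$. Finite propagation speed gives the support property, which extends to $H^{-1}$ by duality.

The bounds $\langle t\rangle^2|m_s|\lesssim1$ and $\langle t\rangle^{k+2}|m_1-m_s|\lesssim_ks^{-k}$, with elliptic regularity, give (3). Elliptic regularity and Sobolev embedding on $\Omega_{hs}$ give $\|\nabla^jK_s\psi\|_\infty\lesssim s^{-j-d/2}\|\psi\|$. With the support property this proves (4).

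For (5) at a point $y$, suppose first that $B=B(y,2s)\subset\Omega_h$. Then $K_s1_B$ is constant near $y$. Subtract the mean of $\psi$ on $B$, and use (4) and Poincaré's inequality. Otherwise, the zero extension of $\psi$ vanishes on a fixed fraction of $B(y,3s)$, and Poincaré's inequality applies without subtracting the mean. ∎

Let $u$ be a quasimode and $\ell=\ell(h)\in(0,1]$. Put
$$v=K_\ell u,\qquad L_\ell=\int w\,(\mathcal M_{6\ell}\nabla u)^2.$$
Since $u-v=T_\ell P_0u$ and $v=K_1u+(T_1-T_\ell)P_0u$, we have
$$\|u-v\|_{H^1}\lesssim\eta,\qquad\|v\|_{H^{k+1}}\lesssim_k1+\ell^{-k}\eta.\tag{6}$$

Let $\mathcal Q$ be the algebra of differential operators $Q=\sum c_\beta(hy;h)\partial_y^\beta$, where each $c_\beta$ is a polynomial in $h$ with coefficients in $C^\infty(\overline\Omega)$.

**Lemma 4.** *Let $m\ge1$, and let $Q\in\mathcal Q$ have order at most $m$. If $v$ is bounded in $H^m$, then*
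$$|\langle P_0v,Qv\rangle|\lesssim_Q\ell^{-m}(\varepsilon L_\ell)^{1/2}+o(h).$$

*Proof.* Since $K_\ell$ is self-adjoint and commutes with $P_0$,
$$\langle P_0v,Qv\rangle=\langle f,K_\ell Qv\rangle-\langle G,\nabla K_\ell Qv\rangle.\tag{7}$$
The first term is $O(\varepsilon)$. To the terms of $Q$ of positive order, apply (4) and then (5). To the term of order zero, which preserves $H_0^1$, apply (5) twice. This gives
$$|\nabla K_\ell Qv|\lesssim\ell^{-m}\mathcal M_{6\ell}\nabla u+h\mathcal M_{3\ell}v.\tag{8}$$
Now use $|G|=w|\nabla u|$, Cauchy–Schwarz and (2). ∎

We shall use Rellich's identity. For a real vector field $Y$, $Q_Y=Y\cdot\nabla+\frac12\operatorname{div}Y$ and $v\in H^2\cap H^1_0$, it reads
$$\operatorname{Re}\langle P_0v,Q_Yv\rangle=\operatorname{Re}\int\Big(\sum_{j,k}\partial_jY_k\,\partial_jv\,\partial_k\bar v+\tfrac12\bar v\,\nabla v\cdot\nabla\operatorname{div}Y\Big)-\frac12\int_{\partial\Omega_h}(Y\cdot\nu)|\partial_\nu v|^2.\tag{9}$$

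**Proposition 5.** *Under (MC), every quasimode satisfies $h^2\ell^2\lesssim\varepsilon L_\ell$ for small $h$.*

*Proof.* Take $Y(y)=X(hy)$. By (9), (2) and (6),
$$\operatorname{Re}\langle P_0v,Q_Yv\rangle\ge ch\|\nabla v\|^2-Ch\|\nabla v\|^2_{L^2(\omega/h)}-Ch^2\gtrsim h.\tag{10}$$
Apply Lemma 4 with $m=1$. ∎

## 4. Proof of Theorem 1

We must compare $L_\ell$ with $\int w|\nabla u|^2$. The power $\ell^3$ in the next lemma determines the exponent $\sigma(\alpha)$.

**Lemma 6.** *Fix an integer $k>2+d/2$. Let $0\le\varrho\le1$ be measurable on $\mathbb R^d$, and let $V\in H^k(\mathbb R^d)$, $\Phi\in H^1(\mathbb R^d)$ and $0<\ell\le1$. Then, with all norms and averages taken in $\mathbb R^d$,*
$$\ell^2\int\varrho|\nabla V|^2+\int\varrho\,\big(\mathcal M_{6\ell}(V+\Phi)\big)^2\lesssim\int\varrho|V+\Phi|^2+\ell^2\|\nabla\Phi\|^2+\ell^3\|V\|_{H^k}^2.$$

*Proof.* We may assume that the functions are real scalars. Put $F=V+\Phi$ and tile $\mathbb R^d$ by unit cubes. For a cube $\square$, let $\square^*$ be its $6$-neighbourhood and put $b=\|V\|_{C^2(\square^*)}$. Sobolev embedding gives $\sum_\square b^2\lesssim\|V\|_{H^k}^2$.

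Let $S=\{|F|<\ell b\}$. On $\square\setminus S$ we have $\ell|\nabla V|\lesssim|F|$. To treat $S$, let $\tau=\max(-\ell b,\min(F,\ell b))$, so that $\nabla\tau=1_S\nabla F$ a.e. Take a cutoff $0\le\chi\le1$, compactly supported in $\square^*$ and equal to $1$ on $\square$. Then
$$\int_S\chi\,\nabla V\cdot(\nabla V+\nabla\Phi)=-\int\tau\operatorname{div}(\chi\nabla V)\lesssim\ell b^2.$$
Hence $\int_{S\cap\square}|\nabla V|^2\lesssim\ell b^2+\int_{\square^*}|\nabla\Phi|^2$. Summing over the cubes bounds the first term in the lemma.

For $y\in\square$ and $|z|\le6\ell$,
$$|F(y+z)|\le|F(y)|+6\ell|\nabla V(y)|+C\ell^2b+|\Phi(y+z)-\Phi(y)|.$$
Since $\|\Phi(\cdot+z)-\Phi\|\le|z|\,\|\nabla\Phi\|$, the bound on the second term follows. ∎

Let $a\in\mathcal C_\alpha$, $0\le\alpha\le2$. Put
$$W=h^{\alpha-1},\qquad w_\ell=W\ell^\alpha,\qquad E=\{y\in\Omega_h:w(y)\le C_1w_\ell\},\qquad C_1=72C_0.$$
Condition (1) becomes $w(y)\le C_0(w(y')+W|y-y'|^\alpha)$. If $y\notin E$ and $|y-y'|\le6\ell$, it gives $w(y)\le2C_0w(y')$. By Fubini's theorem and (2),
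$$\int_{\Omega_h\setminus E}w\,(\mathcal M_{6\ell}\nabla u)^2\lesssim\varepsilon.\tag{11}$$

**Proposition 7.** *If $\alpha<2$ and $\ell\le\frac12$ is a power of $2$, then every quasimode satisfies*
$$L_\ell\lesssim(1+w_\ell^2)\,\varepsilon+w_\ell\,\ell^3.$$

*Proof.* By (11) we may assume $E\ne\emptyset$. Let $\delta=\operatorname{dist}(\cdot,E)$. Split $G=\sum G_s$ over dyadic $s\in[\ell,1]$, where
$$G_\ell=G1_{\delta\le10\ell},\qquad G_s=G1_{5s<\delta\le10s}\quad(\ell<s<1),\qquad G_1=G1_{\delta>5}.$$
For $s<1$, (1) gives $w\lesssim Ws^\alpha$ on $\{\delta\le10s\}$. Hence $\|G_s\|^2\lesssim Ws^\alpha\varepsilon$. For $s>\ell$, the function $T_s\operatorname{div}G_s$ vanishes on $\{\delta<8\ell\}$. Starting from $u=K_1u+T_1P_0u$, we therefore get
$$u=K_1u+z+r\quad\text{on }\{\delta<8\ell\},$$
where
$$z=T_1f+\sum_{\ell\le s<1}(T_1-T_s)\operatorname{div}G_s,\qquad r=T_\ell\operatorname{div}G_\ell.$$
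By (3), and because $\alpha<2$,
$$\|\nabla r\|^2\lesssim w_\ell\varepsilon,\qquad\|z\|_{H^2}\lesssim\varepsilon+\sum_ss^{-1}(Ws^\alpha\varepsilon)^{1/2}\lesssim\varepsilon+\ell^{-1}(w_\ell\varepsilon)^{1/2}.$$

Let $V$ and $\Phi$ be Sobolev extensions of $\nabla K_1u$ and $\nabla z$. Then $\|V\|_{H^k}\lesssim1$, and $V+\Phi=\nabla u-\nabla r$ on $\{\delta<8\ell\}$. Lemma 6 with $\varrho=1_Ew/(C_1w_\ell)$ gives
$$\int_Ew\,(\mathcal M_{6\ell}\nabla u)^2\lesssim\int_Ew|\nabla u|^2+w_\ell\big(\|\nabla r\|^2+\ell^2\|z\|_{H^2}^2+\ell^3\big)\lesssim(1+w_\ell^2)\varepsilon+w_\ell\ell^3.$$
Adding (11) finishes the proof. ∎

Propositions 5 and 7 give $h^2\ell^2\lesssim(1+w_\ell)^2\varepsilon^2+w_\ell\ell^3\varepsilon$. Hence
$$\varepsilon\gtrsim\min\Big(\frac{h\ell}{1+w_\ell},\ \frac{h^2}{w_\ell\,\ell}\Big).$$

* If $\alpha\le\frac23$, take $\ell\asymp h^{1/2}$. Then $w_\ell\asymp h^{3\alpha/2-1}\gtrsim1$, and both entries are $\asymp h^{5/2-3\alpha/2}$.
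* If $\alpha>\frac23$, take $\ell\asymp h^{\sigma(\alpha)}$. Then $w_\ell\asymp h\ell^{-2}\lesssim1$, and both entries are $\asymp h\ell$.

In both cases $\varepsilon\gtrsim h^{1+\sigma(\alpha)}$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Resonant constructions go back to von Neumann and Wigner. Castro and Zuazua [CZ] used resonant structures accumulating at a point for waves with rough densities. Here the structure must also dissipate as little as possible. Write $\sigma=\sigma(\alpha)$.

**Lemma 8.** *Let $B\subset\Omega$ be an open ball. For a sequence $h\to0$, there are dampings $a_h\ge0$, bounded in $C^\alpha$ and compactly supported in $B$, and triples $(u,f,G)$ as in Lemma 2, supported in $B/h$, with $\mathcal E\lesssim h^{1+\sigma}$. The constants may depend on $B$.*

*Proof.* Translate so that $B=B(0,\rho)$. Let $J$ be a large integer and put
$$h=\frac\rho{16J},\qquad\ell=J^{-\min(1/2,\sigma)},\qquad\theta_0=\frac1{J\ell^2}\le1.$$
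Fix $m\ge3$ so large that $\ell^{m/2}\le J^{-3}$. Put $j_0=\lceil4mJ\ell^2\rceil=o(J)$ and
$$\ell_j=\ell\,(mJ/j)^{1/2}\le\tfrac12\qquad(j_0\le j\le J).$$
Let $\Theta(\varphi)=\theta_0$ on the intervals
$$[j\pi,\ j\pi+\ell_j]\quad\text{and}\quad[(2J+1-j)\pi-\ell_j,\ (2J+1-j)\pi],\qquad j_0\le j\le J,$$
and let $\Theta=0$ elsewhere.

*The radial wave.* Starting from $r=J$ and $\varphi=(j_0-1)\pi$, solve
$$\varphi'=1-\Theta(\varphi)\sin^2\varphi-\frac{d-1}r\sin\varphi\cos\varphi,\qquad\frac{A'}A=\Theta(\varphi)\sin\varphi\cos\varphi-\frac{d-1}r\sin^2\varphi$$
until $\varphi=(2J+2-j_0)\pi$. For large $J$ we have $\frac12\le\varphi'\le\frac32$. So the system can be solved interval by interval, and $r$ stays in $[J,15J]$. Normalize $A=1$ at $\varphi=(J+\frac12)\pi$.

The Lipschitz functions $U=A\cos\varphi$ and $p=-A\sin\varphi$ satisfy
$$U'=(1-\Theta)p,\qquad p'+\frac{d-1}rp=-U.$$
Regarding them as radial functions, we obtain $P_0U=\operatorname{div}G$ with $G=\Theta p\,e_r$.

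Call the $r$-intervals on which $\Theta\ne0$ *layers*. Each index $j$ gives an inner and an outer layer, each of length between $\frac23\ell_j$ and $2\ell_j\le1$. Distinct layers are more than $1.4$ apart, and all are more than $2$ from the endpoints.

*The amplitude.* The second term of $A'/A$ has bounded total integral. Since $\theta_0\ell_j^2=m/j$, the integral of the first term over a layer of index $j$ has modulus between $m/(4j)$ and $m/j$. It is positive on inner layers and negative on outer ones. Hence, within a bounded distance of a layer of index $j$,
$$(j/J)^m\lesssim A\lesssim(j/J)^{m/4}.$$
In particular $\|U\|^2\asymp J^d$, and $A\lesssim\ell^{m/2}\le J^{-3}$ near the endpoints. Cut $U$ off in the first and last unit intervals. This gives a compactly supported $u$ with
$$P_0u=f+\operatorname{div}G,\qquad\|u\|^2\asymp J^d,\qquad\|f\|\lesssim h^3\|u\|.$$

*The damping.* If $\alpha\le\frac23$, let $\beta(t)=(t(1-t))_+^{2/3}$. Otherwise take $0\le\beta\in C_c^\infty(-\frac12,\frac32)$ with $\beta=1$ on $[0,1]$. In both cases $\beta\in C^\alpha$ and $\int_0^1\beta^{-1}<\infty$. With $w_\ell=h^{\alpha-1}\ell^\alpha$, define
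$$w(r)=w_\ell\sum_{\text{layers }I}\beta\Big(\frac{r-\min I}{|I|}\Big),\qquad a_h(x)=h\,w(|x|/h).$$
The bumps of $a_h$ have disjoint supports, height $\asymp(h\ell)^\alpha$ and width $\gtrsim h\ell$. So $a_h$ is bounded in $C^\alpha$.

*The size of $\mathcal E$.* On a bump of index $j$ we have $|U'|\le|p|\lesssim(j/J)^{m/4}\ell_j$. Also $\sum_j(j/J)^{m/2}\ell_j^3\lesssim J\ell^3$. Therefore
$$\int\frac{|G|^2}w\lesssim\frac{\theta_0^2\ell^3}{w_\ell}\|u\|^2,\qquad\int w|\nabla u|^2\lesssim w_\ell\,\ell^3\|u\|^2.$$
If $\alpha>\frac23$, then $\theta_0\asymp w_\ell\asymp h\ell^{-2}$, so both coefficients are $\asymp h\ell\asymp h^{1+\sigma}$. If $\alpha\le\frac23$, then $\theta_0=1$, so $u$ is constant on each layer and the second integral vanishes. The first coefficient is then $\ell^3/w_\ell\asymp h^{1+\sigma}$. Dividing $(u,f,G)$ by $\|u\|$ proves the lemma. ∎

Now choose balls $B_n\subset\Omega$ converging to $x_0$, whose closures are disjoint and avoid $x_0$. Apply Lemma 8 in $B_n$, and multiply the damping by a small constant independent of $h$. For arbitrarily small $h_n$, this gives a damping $a_n$ and a triple with
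$$\|a_n\|_{C^\alpha}\le2^{-n},\qquad\mathcal E<C_nh_n^{1+\sigma},\tag{12}$$
where $C_n$ does not depend on $h_n$. Put $t_n=h_n^{-\sigma}/(36C_n)$. Fix $h_n$ so small that $t_n\ge n$ and $n\gamma(t_n)\le(36C_n)^{-1/\sigma}$.

Choose $b\in C^\infty(\mathbb R^d)$, constant outside a compact set, with $b(x_0)=0$ and $b>0$ elsewhere. We can make $b$ so small on every $B_n$ that the bound on $\mathcal E$ in (12) holds for $a_n+b$. To do so, sum cutoffs to dyadic annuli about $x_0$ with sufficiently small coefficients.

Since $b$ is bounded below on $B_n$, the bound on $\mathcal E$ survives a sufficiently fine mollification of $a_n$. After these mollifications, $a=b+\sum a_n$ belongs to $C^\alpha$ and is smooth and positive away from $x_0$.

By Lemma 2, $N(1/h_n)\ge4t_n$. So there is a unit vector $\Psi$ with $\|(ih_n^{-1}-\mathcal A)\Psi\|\le1/(2t_n)$. Duhamel's formula gives $\|e^{t_n\mathcal A}\Psi\|\ge\frac12$, while $\|\mathcal A\Psi\|\le2/h_n$. Thus $D(t_n)\ge h_n/4$, and $t_n^{1/\sigma}D(t_n)\ge n\gamma(t_n)/4$. This proves Theorem 2. ∎

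## 6. Propagation under (GCC)

We use the main theorem of Burq, Dehman and Le Rousseau [BDL], applied to time-independent measures (tensored with $dt\otimes\delta_{\tau=1}$). Equation (13) originates in [GL].

> Let $\mu\ge0$ be a finite measure on $\overline\Omega\times S^{d-1}$. Let $\mu_\partial\ge0$ be a finite measure on $\{(x,\xi')\in T^*\partial\Omega:|\xi'|\le1\}$. Suppose that, for all smooth $q$,
> $$\int2\xi\cdot\nabla_xq\,d\mu=\int\frac{q(x,\xi'+\zeta\nu)-q(x,\xi'-\zeta\nu)}{2\zeta}\,d\mu_\partial,\qquad\zeta^2=1-|\xi'|^2,\tag{13}$$
> where the quotient is extended continuously to $\zeta=0$. Then $\operatorname{supp}\mu$ is a union of maximal generalized bicharacteristics.

**Proposition 9.** *Assume (GCC). There is no quasimode and choice of $\ell(h)$ for which $v=K_\ell u$ is bounded in every $H^k$ and*
$$\langle P_0v,Qv\rangle=o(h)\quad\text{for every }Q\in\mathcal Q.\tag{14}$$

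*Proof.* If $d=1$, then (MC) holds and (10) contradicts (14). Let $d\ge2$ and suppose such a quasimode exists. Put $g=P_0v$, which lies in the domain of every power of $\Lambda$. Taking $Q=(1-\Delta)^kP_0$ in (14) gives $\|g\|_{H^k}^2=o(h)$ for every $k$. So the traces of all derivatives of $g$ are $o(h^{1/2})$ in $L^2(\partial\Omega_h)$. Put $n=h^{-1/2}\partial_\nu v|_{\partial\Omega_h}$.

*The commutator identity.* Let $Q\in\mathcal Q$ have symbol $q=\sum c_\beta(x;0)(i\xi)^\beta$. Then $[P_0,Q]=hQ_1$, where $Q_1\in\mathcal Q$ has symbol $-2i\xi\cdot\nabla_xq$.

In boundary normal coordinates, division by $P_0$ gives $Q=Q'P_0+B\partial_\nu+B_0$, with $B$ and $B_0$ tangential differential operators. The symbol of $iB$ is the quotient in (13), which is a polynomial in $\xi'$. Since $v$ vanishes on the boundary,
$$Qv|_{\partial\Omega_h}=h^{1/2}Bn+(Q'g)|_{\partial\Omega_h}.\tag{15}$$
Green's formula gives
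$$h\langle Q_1v,v\rangle=\langle Qv,g\rangle-\langle Qg,v\rangle+h^{1/2}\langle Qv,n\rangle_\partial.$$
Integration by parts expresses $\langle Qg,v\rangle$ as $\langle g,Q^*v\rangle$ plus finitely many terms $\langle Q_2g,Q_3v\rangle_\partial$ with $Q_2,Q_3\in\mathcal Q$. In each such term, apply (15) to $Q_3$ and move the tangential operator onto $Q_2g$. The term is then seen to be $o(h)(1+\|n\|_\partial)$. Using (14), we obtain
$$\langle Q_1v,v\rangle=\langle Bn,n\rangle_\partial+o(1+\|n\|_\partial).\tag{16}$$
The left side is bounded. Choosing $Q=(1-\Delta_{\partial\Omega_h})^k\partial_\nu$ near the boundary shows that $n$ is bounded in every $H^k(\partial\Omega_h)$.

*Passing to the limit.* The zero extension $\underline v$ satisfies $P_0\underline v=\underline g+h^{1/2}n\,dS$, which tends to $0$ in $H^{-1}(\mathbb R^d)$. Hence $\underline v-\psi(-i\nabla)\underline v\to0$ in $L^2$ for every $\psi\in C_c^\infty$ equal to $1$ near the unit sphere. By interpolation this convergence holds in every $H^k(\Omega_h)$.

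Undo the dilation unitarily and pass to a subsequence. Then $\underline v$ has a semiclassical measure $\mu$, which is a probability measure on $\overline\Omega\times S^{d-1}$, and $\langle Qv,v\rangle\to\int q\,d\mu$ for all $Q\in\mathcal Q$. Likewise $n$ has a semiclassical measure $\mu_\partial$. The $H^k$ bounds allow us to test it against polynomial symbols. So (16) gives (13) for all $q$ polynomial in $\xi$, with the right side integrated over $T^*\partial\Omega$.

Extend $\nu$ as a unit field near the boundary, and take
$$q=\chi(x)(\nu\cdot\xi)\big(|\xi|^2-(\nu\cdot\xi)^2\big)^k,$$
where $\chi$ is a cutoff equal to $1$ on the boundary. This gives $\int|\xi'|^{2k}d\mu_\partial=O(k)$, so $\mu_\partial$ is supported in $|\xi'|\le1$. By $C^1$ approximation with polynomials, (13) holds for all smooth $q$.

The quoted theorem and (GCC) now imply that $\operatorname{supp}\mu$ meets $\omega\times S^{d-1}$. But $\|\nabla v\|_{L^2(\omega/h)}\to0$ by (2) and (6), so this relatively open set has measure zero. This is a contradiction. ∎

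Taking $\ell=1$ and using Lemma 4 and (6), we conclude:
$$\text{under (GCC), no quasimode satisfies }\varepsilon L_1=o(h^2).\tag{17}$$

## 7. Proof of Theorem 3

Take $\ell=1$ and $v=K_1u$, and let $W$ and $E$ be as in Section 4. If $\alpha=2$, then (11) gives $L_1\lesssim\varepsilon+W=O(h)$. By (17) there are no quasimodes, so $N$ is bounded.

Let $\alpha<2$ and suppose the theorem fails. By diagonal selection there is a quasimode with $\varepsilon\le h^{3-\alpha-o(1)}$. Call a quantity *small* if it is $O(h^c)$ for some $c>0$. Then $\eta$ and $\varepsilon/W$ are small. We shall verify (14), contradicting Proposition 9.

Fix $Q\in\mathcal Q$ and put $\varrho=1_Ew/(C_1W)$. By (7), (8) and (11),
$$|\langle P_0v,Qv\rangle|\lesssim o(h)+(W\varepsilon)^{1/2}\,\|\varrho^{1/2}\nabla K_1Qv\|.$$
Since $(W\varepsilon)^{1/2}\le h^{1-o(1)}$, it suffices to show that the last norm is small. Let $t=\operatorname{dist}(y,\partial\Omega_h)$.

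*The region $t\le3$.* Apply (9) with $Y=\chi(hy)\tanh(t/R)\nabla t$, where $\chi\ge0$ is a cutoff to a collar of $\partial\Omega$, equal to $1$ near $\partial\Omega$, and $R\ge1$. The boundary term vanishes, and
$$\nabla Y=\chi R^{-1}\operatorname{sech}^2(t/R)\,\nabla t\otimes\nabla t+O(h),\qquad\nabla\operatorname{div}Y=O(R^{-2}+h).$$
Since $\|P_0v\|\lesssim\eta$, it follows that
$$R^{-1}\int_{t<5}|\partial_tv|^2\lesssim\eta+h+R^{-2}.$$
Taking $R=(\eta+h)^{-1/2}$ shows that the integral is small. By Poincaré's inequality, $\|v\|_{L^2(t<5)}$ is small. By interpolation, so is $\|v\|_{H^k(t<5)}$ for each $k$. Now (4) shows that $\|\nabla K_1Qv\|_{L^2(t\le3)}$ is small.

*The region $t>3$.* Here, by finite propagation speed, $K_1$ is convolution with a fixed test function. Hence $\nabla K_1Qv=QV+O_{L^2}(h)$, where $V$ is an extension of $\nabla K_1^2u$ bounded in every $H^k(\mathbb R^d)$. By (6), $\|V-\nabla u\|\lesssim\eta$. So
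$$\int\varrho|V|^2\lesssim\varepsilon/W+\eta^2=O(h^c)$$
for some $c>0$. Lemma 6, with $\Phi=0$ and parameter $h^{c/3}$, gives $\int\varrho|\nabla V|^2=O(h^{c/3})$. By iteration, $\int\varrho|\nabla^jV|^2$ is small for each $j$. Thus $\|\varrho^{1/2}QV\|$ is small, which completes the proof. ∎

## 8. Proof of Theorem 4

Let $\delta=\operatorname{dist}(\cdot,Z/h)$ and $W=h^{\alpha-1}$. Then $w\asymp W\delta^\alpha1_{\delta>0}$ and $1+W\asymp h^{-(1-\alpha)_+}$. If $\delta(y)>12\ell$ and $|y-y'|\le6\ell$, then $w(y)\lesssim w(y')$. So every quasimode satisfies
$$L_\ell\lesssim\varepsilon+W\ell^\alpha\int_{0<\delta\le12\ell}(\mathcal M_{6\ell}\nabla u)^2.\tag{18}$$

### Part 1

We first prove a flat estimate. Write $y=(y',t)\in\mathbb R^{d-1}\times\mathbb R$. If $U\in H^1(\mathbb R^d)$ and $P_0U=F+\operatorname{div}H$ with $F,H\in L^2$, then
$$\|\nabla U\|_{L^2(|t|<20)}\lesssim\|\nabla U\|_{L^2(2<t<3)}+\|F\|+\|e^{-|t|}H\|.\tag{19}$$
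To see this, write $H=(H_\parallel,H_d)$, take the Fourier transform in $y'$, and put $p=\partial_t\hat U+\hat H_d$. Then
$$\partial_t\hat U=p-\hat H_d,\qquad\partial_tp=(|\xi|^2-1)\hat U-\hat F-i\xi\cdot\hat H_\parallel.$$

For $|\xi|\ge2$, put $\kappa=(|\xi|^2-1)^{1/2}\ge\sqrt3$. The Green function $e^{-\kappa|t|}/(2\kappa)$ gives
$$|\xi\hat U|+|p|\lesssim\kappa e^{-\kappa|\cdot|}*(|\hat F|+|\hat H|),$$
and Young's inequality applies with the weight $e^{-|t|}$.

For $|\xi|\le2$, Gronwall's inequality bounds $(\hat U,p)$ in $L^2(-20,20)$ by its norm in $L^2(2,3)$ and the sources. Test the second equation against a bump of integral one on $(2,3)$, and use Poincaré's inequality. This bounds $\hat U$ in $L^2(2,3)$ by $(\xi\hat U,\partial_t\hat U)$ and the sources there. Plancherel's theorem now gives (19).

Let $S$ be the $18$-neighbourhood of $\Sigma/h$. Cover it by balls of radius $R=ch^{-1/2}$, centred on $\Sigma/h$, whose doubles have bounded overlap. The signed distance to $\Sigma/h$, taken positive outside $Z/h$, has Hessian $O(h)$. For small $c$ it therefore differs by at most $1$ from an affine coordinate $t$ in each doubled ball. In that ball, $w\lesssim W(1+|t|)^\alpha$, and $w\gtrsim W$ on $\{2<t<3\}$.

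For each ball take a cutoff $\chi$, equal to $1$ on the ball and supported in its double, with $|\nabla^j\chi|\lesssim R^{-j}$. Apply (19) to
$$U=\chi u,\qquad H=\chi G,\qquad F=\chi f-\nabla\chi\cdot(G+2\nabla u)-u\Delta\chi.$$
Sum the squares, using (2) and $R^{-2}\asymp h$. We get
$$\|\nabla u\|_{L^2(S)}^2\lesssim\varepsilon/W+h+W\varepsilon.$$
By (18), $L_1\lesssim(1+W^2)\varepsilon+Wh$. So (17) excludes quasimodes with $(1+W)\varepsilon=o(h)$, which proves part 1.

### Part 2

It suffices to exclude quasimodes with $(1+W)\varepsilon\le h^{1+c}$, where $0<c\le1$. Write $u=K_1u+r$ with $r=T_1(f+\operatorname{div}G)$. By Lemma 3,
$$\|\nabla r\|^2_{L^2(\delta\le18)}\lesssim\varepsilon^2+W\varepsilon.$$
Let $V$ be an extension of $\nabla K_1u$ bounded in every $H^k$. Fix an integer $n$ and put $\ell=h^{1/n}$.

If $0<\delta(y)\le12\ell$, the hypothesis gives a ball $B_y\subset B(y,\ell)\cap\Omega_h$ of radius $\asymp\ell$ on which $w\gtrsim W\ell^\alpha$. Taylor's formula and the equivalence of norms on polynomials of degree less than $2n$ give
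$$\sup_{B(y,6\ell)}|V|^2\lesssim_n\ell^{-d}\int_{B_y}|V|^2+\ell^{4n}\|V\|^2_{C^{2n}(B(y,6))}.$$
Insert this in (18), using $V=\nabla u-\nabla r$ in $\Omega_h$. We obtain
$$L_\ell\lesssim_n(1+W^2)\varepsilon+Wh^4.$$
Hence $\varepsilon L_\ell\le h^{2+c}$ once $h$ is small in terms of $n$.

Let $n=n(h)\to\infty$ slowly enough that this inequality persists. Then $\ell=h^{o(1)}$ and $\eta\le h^{c/2}$. By (6), $K_\ell u$ is bounded in every $H^k$, and Lemma 4 gives (14). This contradicts Proposition 9.

### Part 3

Let $Z=\overline{B(0,R_0)}$. Let $\lambda^2$ be its lowest Dirichlet eigenvalue among functions whose angular part is a spherical harmonic of degree $k$. The Rayleigh quotient gives $\lambda\asymp k$, so $R=R_0/h\asymp k$.

Let $u$ be a corresponding normalized eigenfunction on $B(0,R)$, extended by zero, and let $\psi=\partial_ru|_{r=R}$. Then $P_0u=\psi\,dS$ and $w\nabla u=0$. Rellich's identity gives $\int_{r=R}|\psi|^2=2/R\asymp h$.

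Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and define
$$G=1_{r>R}\Big(\frac Rr\Big)^{d-1}\Big(\chi(r-R)\,\psi\,e_r+\frac{r\chi'(r-R)}{k(k+d-2)}\nabla_{S^{d-1}}\psi\Big).$$
Since $\Delta_{S^{d-1}}\psi=-k(k+d-2)\psi$, we have $\operatorname{div}G=\psi\,dS$. Since $R\asymp k$, the integral of $|G|^2$ over each sphere is $O(h)$. Therefore, with $f=0$,
$$\mathcal E\lesssim\frac hW\int_0^1t^{-\alpha}\,dt\lesssim\frac hW.$$
Lemma 2 gives $N(\lambda)\gtrsim W=\lambda^{1-\alpha}$. Letting $k\to\infty$ completes the proof. ∎
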